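\documentclass[12pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\vth}{v_{\rm th}}
\newcommand{\pth}{p^{\rm th}}
\newcommand{\T}{\mathcal{T}}

\title{Counting dark matter species without a halo model: number of targets, sensitivity and parameter estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Existing criteria for recognising multi-component dark matter in direct detection assume a model for the velocity distribution. We remove this assumption for elastic scattering, allowing each species its own unknown distribution and keeping finite energy thresholds. First, we find exactly how many target nuclei are needed. For $N$ species, $2N$ targets determine the masses, and $2N+1$ targets also exclude any further species above threshold. Neither number can be lowered, as we show by constructing models with identical spectra. If the species share one unknown distribution, two targets suffice for every $N$. We then derive a sum rule for three targets which a single species saturates, and which gives a closed lower bound on the sensitivity whenever two species are above threshold. The associated test is valid for any halo and any number of events. The exposure it needs grows as the inverse fourth power of the splitting of the inverse masses, and no test achieves a better power law even when the halo is known. For two targets we give a halo-independent replacement for the kink signature. Finally, we obtain equations for the masses from which all velocity distributions drop out.}

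\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Gravity measures the total amount of dark matter (DM), but not the number of particle species that make it up. If several species scatter off nuclei, each one adds its own contribution to the recoil spectrum of a direct detection (DD) experiment, so one may hope to count them. The difficulty is that the spectrum also depends on the local velocity distributions. These have not been measured, and they need not be the same for all species.

Multi-component signals were examined in Refs.~\cite{Profumo,Dienes}. Our starting point is Ref.~\cite{HG17}, where Herrero-Garcia, Scaffidi, White and Williams used a kink in the spectrum to separate two species from one, and mapped the sensitivity for Maxwellian halos. In Ref.~\cite{HG18} they added constraints from the relic abundance. The most recent study is that of Yaguna~\cite{Yaguna}, who includes backgrounds, present limits and several effective operators, and combines xenon with argon. There the species share a known velocity distribution. As he points out, one target cannot distinguish one species from two once the halo is free, and he leaves the halo-independent combination of targets open.

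Halo-independent methods are well developed for a single species. Spectra can be mapped from one target to another~\cite{FLW}, and two targets determine the mass~\cite{DS,KG,FK}. In Ref.~\cite{HMS} this was turned into a two-sample test, which can also reveal that two signals are mutually inconsistent. Multi-component DM was left there for future work. To our knowledge it has not been established when several species \emph{must} produce such an inconsistency, nor whether their number and masses can be recovered.

We address three questions. How many targets are needed to count the species when nothing is known about their velocities? With what sensitivity can a single species then be rejected? And how are the masses extracted? Our treatment is analytical. We keep the type of interaction fixed, as in Ref.~\cite{HG17}, so the freedom we allow is complementary to the freedom in the operators allowed in Ref.~\cite{Yaguna}.

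Sec.~\ref{sec:direct} fixes the notation. In sec.~\ref{sec:number} we give the necessary and sufficient number of targets. Sec.~\ref{sec:test} contains the hypothesis tests and their sensitivity, and sec.~\ref{sec:par} the extraction of the parameters. Our conclusions are in sec.~\ref{sec:conc}. The longer derivations are collected in Apps.~\ref{app:unique}--\ref{app:exposure}.

\section{Direct detection of multi-component DM}\label{sec:direct}

\subsection{The differential event rate}

Consider species $\alpha=1,\dots,N$ with distinct masses $m_\alpha$, and targets $j=1,\dots,K$ with nuclear masses $M_1>\dots>M_K$. We write
\begin{equation}
x_\alpha=\frac1{m_\alpha}\,,\qquad y_j=\frac1{M_j}\,,\qquad \mu_{\alpha j}=\frac{1}{x_\alpha+y_j}\,,\qquad p=\sqrt{M_jE_R/2}\,.
\end{equation}
Here $p$ is half the recoil momentum (see Ref.~\cite{AFKM} for the use of momentum as the variable), and the minimal speed for a recoil of energy $E_R$ is $p/\mu_{\alpha j}$. For elastic spin-independent scattering with equal couplings to protons and neutrons, the time-averaged rate is
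\begin{equation}\label{eq:S}
R_j(E_R)=A_j^2F_j^2(E_R)\,S_j(p)\,,\qquad S_j(p)=\sum_\alpha\eta_\alpha\big(p\,(x_\alpha+y_j)\big)\,,
\end{equation}
where $A_j$ is the mass number and $F_j$ the form factor. Any other known prefactor can be divided out in the same way. The halo functions are
\begin{equation}\label{eq:eta}
\eta_\alpha(v)=C_\alpha\int_{u>v}d^3u\,\frac{f_\alpha(\mathbf u)}{u}\equiv\int_{u>v}d\nu_\alpha(u)\,,\qquad
C_\alpha=\frac{\rho_\alpha\sigma^p_\alpha}{2m_\alpha\mu_{\alpha p}^2}\,,
\end{equation}
with $\rho_\alpha$ the local density, $\sigma^p_\alpha$ the cross-section on protons, $\mu_{\alpha p}$ the DM--proton reduced mass and $f_\alpha$ the velocity distribution in the detector frame. The positive measure $\nu_\alpha$ describes the species as a superposition of streams~\cite{FIW,GHW}. \emph{Our only astrophysical assumption is that each species has a finite maximal speed $u_\alpha$.} Thus $\eta_\alpha$ is non-increasing, right-continuous and zero above $u_\alpha$. A \emph{model} is a finite list of pairs $(m_\alpha,\eta_\alpha)$.

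Target $j$ records recoils with $p>\pth_j>0$. We define
\begin{equation}
\vth(m)=\max_j\ \pth_j\left(\frac1m+y_j\right),
\end{equation}
and call a species \emph{visible} if $u_\alpha>\vth(m_\alpha)$, that is, if it produces recoils above threshold in every target.

\subsection{The rate in different targets}

Each $S_j$ is non-increasing, so it is also the spectrum of one species with a suitable halo~\cite{FKT,Yaguna}. A kink in one target therefore carries no halo-independent information on $N$. Such information can only come from comparing targets. For $j<k$ the ratio
\begin{equation}\label{eq:lambda}
\lambda(m_\alpha)=\frac{\mu_{\alpha j}}{\mu_{\alpha k}}=\frac{x_\alpha+y_k}{x_\alpha+y_j}
\end{equation}
increases strictly from $1$ to $M_j/M_k$ as $m_\alpha$ goes from zero to infinity. The contributions $S^\alpha_j$ of one species obey~\cite{FLW}
\begin{equation}\label{eq:map}
S_k^\alpha(p)=S_j^\alpha\big(\lambda(m_\alpha)\,p\big)\,.
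\end{equation}
Changing the target thus stretches the spectrum of each species by a different factor.

\section{The number of targets}\label{sec:number}

\subsection{Fixed couplings}

We call two models \emph{degenerate} if they give the same spectra at all energies above threshold in all $K$ targets. We say that they \emph{agree} if, for every mass $m$, their halo functions coincide for $v>\vth(m)$, an absent species having $\eta=0$. Models that agree have the same number of visible species, with the same masses.

\begin{result}\label{res:number}
Let the target masses be distinct and the thresholds arbitrary.
\begin{enumerate}
\item[(a)] If $K\ge2N$, two degenerate models with at most $N$ species each agree. If $K\ge2N+1$, a model with $N$ species agrees with every model degenerate with it, however many species the latter has.
\item[(b)] Take any $K+1$ distinct DM masses, order them, and assign them alternately to two models. There are non-zero halo functions, with a free overall speed scale, for which the two models have identical spectra at all energies in all $K$ targets.
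\item[(c)] Suppose that in each of two models all species share one velocity distribution, which may differ between the models. If the models are degenerate in two targets, they agree, whatever their numbers of species.
\end{enumerate}
\end{result}

Parts (a) and (c) are proved in App.~\ref{app:unique}, and part (b) in App.~\ref{app:degenerate}. Taking $K=2N-1$ and $K=2N$ in (b), with a speed scale that makes the species visible, shows that neither number in (a) can be lowered for any choice of nuclei. Since one target never suffices, (c) is also optimal. The numbers $2N$ and $2N+1$ are familiar from the moment problem for $N$ point masses~\cite{KS}. Here each unknown weight is replaced by an unknown function, and the data are truncated by thresholds.\footnote{Mathematically, eq.~\eqref{eq:S} is a sum of ridge functions of $(p,py)$ sampled on $K$ lines. See Ref.~\cite{IP} for the interpolation problem with known directions, which correspond to known DM masses.}

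In particular, three targets are necessary and sufficient to tell one species from several in general. The failure of two targets can be seen explicitly. Take $m_1<m_0<m_2$, write $\lambda_\alpha=\lambda(m_\alpha)$, and give each species a flat speed distribution on an interval, $d\nu_\alpha=c\,du/u$, with the same $c$. Choose the intervals so that $\mu_{\alpha j}u$, in a common unit, covers the ranges
\begin{equation}
\begin{array}{c|ccc}
 & m_1 & m_2 & m_0\\ \hline
\text{heavy target} & \big[1,\frac{\lambda_2}{\lambda_0}\big] & \big[\frac{\lambda_2}{\lambda_0},\frac{\lambda_2}{\lambda_1}\big] & \big[1,\frac{\lambda_2}{\lambda_1}\big]\\[4pt]
\text{light target} & \big[\frac1{\lambda_1},\frac{\lambda_2}{\lambda_0\lambda_1}\big] & \big[\frac1{\lambda_0},\frac1{\lambda_1}\big] & \big[\frac1{\lambda_0},\frac{\lambda_2}{\lambda_0\lambda_1}\big]
\end{array}
\end{equation}
The second row is the first divided by $\lambda_\alpha$. In both rows the first two intervals join to form the third, so the pair $(m_1,m_2)$ has exactly the spectra of $m_0$. For xenon and argon ($M=122$ and $37.2$~GeV), and up to rounding, a 20~GeV species at 516--750~km/s plus a 200~GeV species at 170--214~km/s imitates a 50~GeV species at 250--457~km/s. No test based on the two spectra, including that of Ref.~\cite{HMS}, can separate these models.

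Result~\ref{res:number} uses the spectra up to their endpoints, and this cannot be avoided. If $\eta_\alpha=k_\alpha-l_\alpha v$ over the range of speeds probed, then in every target eq.~\eqref{eq:S} is the spectrum of one species with $x=\sum l_\alpha x_\alpha/\sum l_\alpha$.

\subsection{General scenarios}

Unknown couplings to protons and neutrons multiply each term of eq.~\eqref{eq:S} by a constant $c_{\alpha j}$. This does not raise the number of targets needed to separate one species from two.

\begin{result}\label{res:couplings}
Allow arbitrary $c_{\alpha j}>0$ under both hypotheses.
\begin{enumerate}
\item[(a)] A model made of two visible species is never degenerate with one species in three targets.
\item[(b)] If the species of a model have the same maximal speed and at least two are visible, it is never degenerate with one species in two targets.
\end{enumerate}
\end{result}

Part (b) applies to the halos of Refs.~\cite{HG17,HG18,Yaguna}, which have a common escape speed even when the dispersions differ. The proof is in App.~\ref{app:unique}. We also show there that Result~\ref{res:number}(a,c) holds for natural mixtures of isotopes, provided the isotope mass ranges of different targets do not overlap.

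\section{Hypothesis testing: one versus several DM components}\label{sec:test}

We now turn to finite data sets. The null hypothesis $H_{\rm 1DM}$ is one species with any mass $m_0$ and any halo function $\eta_0$. We use the couplings of eq.~\eqref{eq:S} and assume one isotope per target, perfect energy resolution and known backgrounds. We also fix an upper bound $u_{\max}$ on all speeds, so that only $p\le M_ju_{\max}$ has to be analysed.

\subsection{Test statistic}\label{sec:stat}

The events in target $j$ form a Poisson process in $p$ with density $n_j=a_jS_j+b_j$. Here $b_j$ is the background, and $a_j(p)$ is $4pA_j^2F_j^2/M_j$ times the exposure and the efficiency. Given weights $w_j(p)$ with $g_j=w_j/a_j$ bounded, define
\begin{equation}\label{eq:Q}
Q=\sum_j\int w_jS_j\,dp\,,\qquad
\hat Q=\sum_j\Big[\sum_{\text{events}}g_j(p_i)-\int g_jb_j\,dp\Big]\,.
\end{equation}
The estimator $\hat Q$ has mean $Q$ and variance $\sigma^2=\sum_j\int g_j^2n_j\,dp$. Below we construct, for each $m_0$, weights such that
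\begin{equation}\label{eq:null}
Q(m_0)\le0\quad\text{for a single species of mass $m_0$, whatever its halo.}
\end{equation}
This property has two consequences.

The first concerns the Asimov statistic~\cite{Cowan} by which Ref.~\cite{HG17} measures the sensitivity. Let $n_j^{(0)}$ be the density predicted by $(m_0,\eta_0)$. By eq.~\eqref{eq:null}, the true $Q(m_0)$ is at most $\sum_j\int g_j(n_j-n_j^{(0)})\,dp$. For fine bins, and with the minimisation extended over all halos, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Z}
\T_0\equiv\inf_{m_0,\eta_0}\sum_j\int\frac{(n_j-n_j^{(0)})^2}{n_j}\,dp\,,\qquad
\sqrt{\T_0}\ \ge\ Z\equiv\inf_{m_0}\frac{Q(m_0)}{\sigma(m_0)}\,.
\end{equation}

The second is a test that does not rely on Wilks' theorem, which fails for this problem~\cite{Yaguna}. Fix $t>0$ with $t|g_j|\le1/2$ and set
\begin{equation}\label{eq:Lambda}
\Lambda(m_0)=\prod_j\Big[e^{-t\int g_jb_j\,dp}\prod_{\text{events}}\big(1+t\,g_j(p_i)\big)\Big]\,.
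\end{equation}
For a Poisson process $\langle\prod_i(1+tg(p_i))\rangle=\exp(t\int gn\,dp)$, and so $\langle\Lambda\rangle=e^{tQ}$. Under $H_{\rm 1DM}$ this is at most one at the true mass. By Markov's inequality, the rule
\begin{equation}\label{eq:rule}
\text{reject $H_{\rm 1DM}$ if }\ \inf_{m_0}\Lambda(m_0)\ge1/\epsilon
\end{equation}
rejects a true $H_{\rm 1DM}$ with probability at most $\epsilon$, for every halo and every exposure. Statistically, $\Lambda$ is an e-value~\cite{VW} and eq.~\eqref{eq:rule} is an intersection--union test~\cite{Berger}. The test is conservative. Its weights and $t$ must be chosen independently of the events used.

\subsection{Three targets: a sum rule}\label{sec:three}

For a trial mass $m_0=1/x_0$, put $\mu_j=1/(x_0+y_j)$ and $v_0=\vth(m_0)$. The quantities
\begin{equation}\label{eq:D}
W_j=2\int_{v_0}^\infty\frac{dv}{v^2}\Big(\frac1{v_0}-\frac1v\Big)S_j(\mu_jv)\,,\qquad
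D(m_0)=\sum_{j=1}^3\frac{W_j}{\prod_{k\ne j}(\mu_j-\mu_k)}
\end{equation}
involve only recoils above threshold. In App.~\ref{app:sumrule} we prove the following.

\begin{result}\label{res:sumrule}
For a single species of mass $m_0$, $D(m_0)=0$. For every model and every $m_0$,
\begin{equation}\label{eq:sumrule}
D(m_0)\ \ge\ \sum_\alpha I_\alpha\Big(\frac1{m_\alpha}-\frac1{m_0}\Big)^2\,,
\end{equation}
where
\begin{equation}\label{eq:I}
I_\alpha=\int_{u>\vth(m_\alpha)}\frac{d\nu_\alpha(u)}{u^2}\left[\min\left\{1,\ \frac{u/\vth(m_\alpha)-1}{M_1/M_3-1}\right\}\right]^2
\end{equation}
does not depend on $m_0$ and is positive for every visible species.
\end{result}

All species contribute with the same sign, so no choice of halos can produce a cancellation. With two visible species, $D$ is positive for all trial masses. A negative $D$ would exclude the assumed interaction for any number of species.

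\subsubsection{Sensitivity}

We take $Q=\mu_3^2D$. Let $k,l$ be the two targets other than $j$, and $(z)_+=\max(z,0)$. Using $\mu_j-\mu_k=\mu_j\mu_k(y_k-y_j)$, the weights in eq.~\eqref{eq:Q} are
\begin{equation}\label{eq:w}
w_j(p)=\gamma_j\,\frac{\mu_3^2}{\mu_k\mu_l}\,\frac2{p^2}\Big(\frac1{\mu_jv_0}-\frac1p\Big)_+\,,\qquad
\gamma_j=\frac1{(y_k-y_j)(y_l-y_j)}\,.
\end{equation}
Since $\mu_3$ is the smallest of the $\mu_j$ and $\mu_jv_0\ge\pth_j$, we have for all $m_0$
\begin{equation}\label{eq:V}
|w_j|\le\bar w_j\equiv\frac{2|\gamma_j|}{p^2}\Big(\frac1{\pth_j}-\frac1p\Big)_+\,,\qquad
\sigma^2\le V\equiv\sum_j\int\frac{\bar w_j^2}{a_j^2}\,n_j\,dp\,.
\end{equation}
Eq.~\eqref{eq:sumrule} reads $Q\ge\sum_\alpha I_\alpha(\mu_3/\mu_{\alpha3}-1)^2$. Minimising this quadratic over $\mu_3$ gives $Q\ge\Gamma$ for all $m_0$, and hence
\begin{equation}\label{eq:main}
\boxed{\ \sqrt{\T_0}\ \ge\ Z\ \ge\ \frac{\Gamma}{\sqrt V}\,,\qquad
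\Gamma=\frac{\sum_{\alpha<\beta}I_\alpha I_\beta\,(1/m_\alpha-1/m_\beta)^2}{\sum_\alpha I_\alpha/\mu_{\alpha3}^2}\ }
\end{equation}
This holds for any number of species, with arbitrary halos under both hypotheses. For comparison, the single-target statistic of Ref.~\cite{HG17} vanishes once $\eta_0$ is free.

The weights $g_j$ diverge at a zero of the form factor, such as the one near 95~keV in xenon. However, $\gamma_1$ and $\gamma_3$ are positive. Any range of energies in the heaviest or the lightest target can therefore be discarded without spoiling eq.~\eqref{eq:null}. One then omits that range from $V$ and subtracts its contribution $\int\bar w_jS_j\,dp$ from $\Gamma$. Only the middle target must be kept in full. Argon is suitable for this role: its first Helm zero is at $p\simeq114$~MeV, whereas $M u_{\max}\simeq99$~MeV for $u_{\max}=800$~km/s.

Ref.~\cite{HG17} found numerically that the mass splitting controls the discrimination. We can now give the exact power law. Let all exposures be scaled by a common factor $\mathcal E$.

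\begin{result}\label{res:exposure}
Consider two species with $\delta=|1/m_1-1/m_2|\to0$, their halo functions being fixed and their masses tending to a value at which both are visible. Fix $\epsilon<1/4$.
\begin{enumerate}
\item[(a)] Suppose no signal falls in a discarded range. For any two halo functions, the three-target test \eqref{eq:rule} rejects $H_{\rm 1DM}$ with probability at least $1/2$ at an exposure $\mathcal E=O(\delta^{-4})$.
\item[(b)] Suppose the backgrounds are bounded away from zero and both species follow the Standard Halo Model (SHM). Then any test of size $\epsilon$ needs $\mathcal E\ge{\rm const}\times\delta^{-4}$ to do so, for any fixed set of targets and even if the halo is known exactly.
\end{enumerate}
\end{result}

App.~\ref{app:exposure} gives the proof, with explicit constants. Under these conditions, complete ignorance of the halos costs a factor in exposure that stays bounded as the masses approach each other. We do not claim that this factor is small.

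\subsection{Two targets: a crossing in place of a kink}\label{sec:two}

Take a heavy target $H$ and a light target $L$. For a reference mass $m_*$, with $\lambda_*=\lambda(m_*)$, eq.~\eqref{eq:map} gives
\begin{equation}\label{eq:d}
d(p)\equiv S_L(p)-S_H(\lambda_*p)=\sum_\alpha\big[S_H^\alpha(\lambda_\alpha p)-S_H^\alpha(\lambda_*p)\big]\,.
\end{equation}
Each $S^\alpha_H$ is non-increasing and $\lambda(m)$ is increasing. A term can thus be positive only if $m_\alpha<m_*$, and negative only if $m_\alpha>m_*$. This proves:

\begin{result}\label{res:cross}
If $d>0$ at some energy, there is a species lighter than $m_*$. If $d<0$ at some energy, there is a species heavier than $m_*$. A crossing of $S_L(p)$ and $S_H(\lambda_*p)$ therefore establishes a species on each side of $m_*$, for any velocity distributions.
\end{result}

To build the test, choose weights $w_\pm\ge0$ in two energy windows and set $Q_\pm=\pm\int w_\pm d\,dp$. Eq.~\eqref{eq:null} holds with $Q_+$ for all $m_0\ge m_*$, and with $Q_-$ for all $m_0<m_*$. Only two statistics are needed, and the endpoints need not be observed. In eq.~\eqref{eq:Z} we then have $Z=\min(Z_+,Z_-)$, with $Z_\pm=Q_\pm/\sigma_\pm$.

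Apart from a bound on the speeds, a crossing is the only way in which two spectra known above threshold can exclude one species. To see this, let $\lambda_*$ range over $[1,M_H/M_L]$. The set of values for which $d$ is somewhere positive is open, by monotonicity and right-continuity, and omits $1$. The set for which $d$ is somewhere negative is also open, and omits $M_H/M_L$. If there is no crossing the two sets are disjoint, so they cannot cover the interval. At an uncovered value $d\equiv0$, and one species fits both spectra (the end values being the limits $m_0\to0,\infty$).

For a shared halo, two targets already reach the power law of Result~\ref{res:exposure}. Write $\eta_\alpha=c_\alpha\eta$ with $c_1+c_2=1$, and put $\bar x=c_1x_1+c_2x_2$ and $s^2=c_1c_2\delta^2$. Choose $1/m_*=\bar x+k(\mu_H+\mu_L)s^2/2$, with the reduced masses evaluated at $\bar x$. Where $\eta$ is twice continuously differentiable, Taylor expansion gives
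\begin{equation}
d=\tfrac12\,s^2(\mu_H^2-\mu_L^2)\,\big[k\,v\eta'(v)-v^2\eta''(v)\big]+o(\delta^2)\,,\qquad v=p/\mu_L\,.
\end{equation}
Unless $\eta'$ is a pure power in the observed range, $k$ can be placed between two values of $v\eta''/\eta'$. Both signs then occur at order $\delta^2$, and $Z\propto\delta^2\sqrt{\mathcal E}$.

\subsubsection{An example}

We take the most favourable spin-independent point of Ref.~\cite{HG17}: $m_1=15$~GeV, $m_2=200$~GeV, $\rho_{1,2}=0.2$~GeV/cm$^3$ and $\sigma^p_{1,2}=10^{-45}$~cm$^2$, with $\mu_{\alpha p}\simeq m_p$. The signal follows the SHM with circular, Earth and escape speeds $v_c=220$, $v_e=230$ and $v_{\rm esc}=550$~km/s. Then
\begin{gather}
S_j=S_0\Big[\tfrac{40}{3}\,h(p/\mu_{1j})+h(p/\mu_{2j})\Big]\,,\qquad S_0=1.98\times10^{-4}\ ({\rm t\,y\,keV})^{-1}\,,\\
h(v)={\rm erf}\,z_+-{\rm erf}\,z_--\frac{2}{\sqrt\pi}(z_+-z_-)\,e^{-v_{\rm esc}^2/v_c^2}\,,\qquad z_\pm=\frac{\min(v\pm v_e,v_{\rm esc})}{v_c}\,.
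\end{gather}
We use 10~t\,y of $^{131}$Xe and 30~t\,y of $^{40}$Ar, Helm form factors~\cite{LS} and no background. We choose $\lambda_*=3/2$, i.e.\ $m_*\simeq34$~GeV, and argon windows of 8--16 and 40--80~keV. With $r=S_L(p)/S_H(\lambda_*p)$, the weights that maximise $Z_\pm$ give
\begin{equation}\label{eq:Zpm}
Z_\pm^2=\int_{\rm window}dE_{\rm Ar}\ \frac{(r-1)^2}{r^2/n_{\rm Ar}+1/n_{\rm Xe}}\,,
\end{equation}
where both event densities are taken per unit argon energy.

\begin{table}[t]
\centering
\begin{tabular}{cccccccccc}
$E_{\rm Ar}$ & $E_{\rm Xe}$ & $S_{\rm Ar}/S_0$ & $S_{\rm Xe}/S_0$ & $r$ & $F^2_{\rm Ar}$ & $F^2_{\rm Xe}$ & $n_{\rm Ar}$ & $n_{\rm Xe}$ & Integrand\\ \hline
8 & 5.5 & 7.72 & 4.85 & 1.59 & 0.943 & 0.766 & 69.1 & 86.5 & 7.2\\
12 & 8.2 & 4.34 & 2.61 & 1.67 & 0.915 & 0.669 & 37.7 & 40.6 & 4.5\\
16 & 11.0 & 2.63 & 1.84 & 1.43 & 0.888 & 0.582 & 22.2 & 24.9 & 1.4\\ \hline
40 & 27.4 & 0.838 & 1.32 & 0.634 & 0.742 & 0.239 & 5.90 & 7.36 & 0.66\\
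60 & 41.2 & 0.561 & 1.15 & 0.487 & 0.638 & 0.103 & 3.39 & 2.76 & 0.61\\
80 & 54.9 & 0.368 & 0.998 & 0.369 & 0.546 & 0.0384 & 1.91 & 0.891 & 0.33
\end{tabular}
\caption{The closed expressions of the text at the ends and midpoints of the two windows. Energies are in keV. The densities and the integrand of eq.~\eqref{eq:Zpm} are in keV$^{-1}$.}
\label{tab:example}
\end{table}

Tab.~\ref{tab:example} shows the crossing: $r$ falls from about $1.6$ to about $0.5$. Simpson's rule on its entries gives the estimates $Z_+\simeq6.0$ and $Z_-\simeq4.8$, from roughly 500 events in each target. The SHM enters only through the assumed signal and the choice of weights, while the rejected hypothesis includes all halos. The crossing also cannot be imitated by same-sign isospin violation. For $f^n/f^p\ge0$ the ratio $c_{\alpha L}/c_{\alpha H}$ lies between $0.87$ and $1.20$, and the values of $r$ lie on either side of this band.

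This is an illustration, not a forecast. The benchmark cross-section is now excluded, and Ref.~\cite{Yaguna} finds that present limits allow at most about 420 events in 1000~t\,y of xenon. Moreover, our argon threshold is the optimistic one of Ref.~\cite{HMS}, well below the 30~keV adopted in Ref.~\cite{Yaguna}.

\section{Parameter estimation: extracting the masses without a halo model}\label{sec:par}

Result~\ref{res:number} guarantees that the visible masses are determined by the spectra. We now give two ways of constraining them that involve no fit of the halo functions.

\subsection{Finite thresholds}

Take $N$ species and any $N+1$ targets, relabelled $0,\dots,N$. For every $\tau>0$,
\begin{equation}\label{eq:perm}
\sum_\pi{\rm sgn}(\pi)\ S_{\pi(0)}\Big(\tau\prod_{\alpha=1}^N(x_\alpha+y_{\pi(\alpha)})\Big)=0\,,
\end{equation}
where $\pi$ runs over the permutations of the targets. Indeed, species $\beta$ contributes $\eta_\beta$ evaluated at $\tau\,(x_\beta+y_{\pi(0)})\prod_\alpha(x_\alpha+y_{\pi(\alpha)})$. This argument is unchanged when $\pi(0)$ and $\pi(\beta)$ are exchanged, so the terms cancel in pairs.

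For $N=1$, eq.~\eqref{eq:perm} is the mapping of Ref.~\cite{FLW}. For $N=2$ it is a six-term relation among three spectra, in which the two masses are the only unknowns. Integrating it against any weight in $\tau$, over a range in which all arguments are above threshold, gives a statistic of the form \eqref{eq:Q} with $Q=0$ at the true masses. By sec.~\ref{sec:stat}, the masses for which $\Lambda<1/\epsilon$ form a confidence region with coverage at least $1-\epsilon$, for all halos and exposures. An empty region rejects $N$ species.

\subsection{Negligible thresholds}

Eq.~\eqref{eq:eta} implies $\int_0^\infty\eta_\alpha\,dv=C_\alpha$ for any normalised $f_\alpha$. If the thresholds are negligible, one therefore measures
\begin{equation}
J_j=\int_0^\infty S_j\,dp=\sum_\alpha\frac{C_\alpha}{x_\alpha+y_j}\equiv\frac{G(y_j)}{P(y_j)}\,,\qquad P(y)=\prod_\alpha(y+x_\alpha)\,,
\end{equation}
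where $G$ is a polynomial of degree $N-1$. With $2N$ targets, the conditions $J_jP(y_j)=G(y_j)$ are $2N$ linear equations for the $2N$ unknown coefficients.

The solution is unique. If $(\tilde P,\tilde G)$ is another one, $\tilde PG-P\tilde G$ has degree at most $2N-1$ and $2N$ zeros, so it vanishes. Since all $C_\alpha>0$, the fraction $G/P$ is in lowest terms, and hence $\tilde P=P$. The poles of $G/P$ give the masses, and its residues give the products $\rho_\alpha\sigma_\alpha^p$. For $N=1$ this is one of the estimators of Drees and Shan~\cite{DS}.

\section{Conclusions}\label{sec:conc}

We have shown that DD can count DM species, and measure their masses, without a model for their velocities. With independent halos, $N$ species require exactly $2N$ targets, or $2N+1$ if their number is not bounded in advance. With a shared unknown halo, two targets are enough for any $N$. This settles, at the level of the spectra, the question on xenon and argon left open in Ref.~\cite{Yaguna}. The pair separates several visible species from one when they share a maximal speed, but it can fail exactly when they do not. A third target then removes the degeneracy.

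The discrimination studied in Ref.~\cite{HG17} thus survives the removal of the halo model. The kink is replaced by a crossing of two spectra or by a sum rule for three, whose sensitivity is bounded from below by eq.~\eqref{eq:main}. Both tests control the error rate at any exposure. The required exposure scales as $|1/m_1-1/m_2|^{-4}$, which is the best possible power even for a known halo.

Our results concern elastic scattering with known form factors. A rejection could also signal a different interaction, and we have not treated free operators and free halos together. The tests assume known backgrounds and an ideal energy response. For a real detector, eq.~\eqref{eq:null} should be imposed with the full response, and by linearity it is enough to do so for single streams. Finally, the limited number of events still allowed~\cite{Yaguna} restricts these tests as it restricts all others. Our example points to a large light target with a low threshold as the necessary partner of xenon.

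\appendix

\section{Uniqueness}\label{app:unique}

The \emph{endpoint} of a function is the supremum of the points where it is non-zero. We repeatedly use one observation. If a finite sum vanishes above threshold, and the largest endpoint of its terms lies above threshold, then at least two terms share that endpoint. Otherwise a single term would survive just below it.

\paragraph{Result~\ref{res:number}(a).}
Take degenerate models with $N$ and $N'$ species that do not agree. For each mass let $h_\alpha$ be the difference of their halo functions. Keep the $n\le N+N'$ masses with $h_\alpha\not\equiv0$ and label them in order of decreasing mass. Degeneracy means
\begin{equation}
\sum_{\alpha=1}^nh_\alpha(p/\mu_{\alpha j})=0\qquad\text{for }p>\pth_j\,.
\end{equation}
If $h_\alpha$ has endpoint $\bar u_\alpha$, its term has endpoint $e_{\alpha j}=\bar u_\alpha\mu_{\alpha j}$. Since the models do not agree, some $\bar u_\alpha$ exceeds $\vth(m_\alpha)$, and so $\max_\alpha e_{\alpha j}>\pth_j$ in every target. The set $\mathcal I_j$ of indices attaining this maximum therefore has at least two elements.

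By eq.~\eqref{eq:lambda}, for $\alpha<\beta$ the ratio $e_{\alpha j}/e_{\beta j}$ decreases strictly with $j$. If $\beta\in\mathcal I_j$, the ratio is at most one in target $j$. It is then below one in target $j+1$, so $\alpha\notin\mathcal I_{j+1}$. Hence
\begin{equation}\label{eq:chain}
\min\mathcal I_1<\max\mathcal I_1\le\min\mathcal I_2<\max\mathcal I_2\le\dots<\max\mathcal I_K\,.
\end{equation}
This requires $n\ge K+1$, which is impossible if $N'\le N$ and $K\ge2N$.

For the second statement, note that each $\mathcal I_j$ contains a mass of the first model. Otherwise all the terms reaching the largest endpoint would have the same sign and could not cancel. By eq.~\eqref{eq:chain}, an index belongs to at most two of the sets. Hence $K\le2N$, whatever $N'$ is.

\paragraph{Result~\ref{res:number}(c).}
If neither model has a visible species, they agree trivially. Otherwise the heaviest species $a$ of one model is visible. It sets the endpoints $u\mu_{aj}$ of both spectra, where $u$ is the common maximal speed. By eq.~\eqref{eq:lambda} these two endpoints fix $m_a$ and $u$, which are thus the same in both models.

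Write the halo functions of the two models as $c_\alpha\eta$ and $\tilde c_\alpha\tilde\eta$, normalised to $c_a=\tilde c_a=1$, and put $h=\tilde\eta-\eta$. Above threshold,
\begin{equation}
\sum_\alpha\tilde c_\alpha\,h(p/\mu_{\alpha j})+\sum_\alpha(\tilde c_\alpha-c_\alpha)\,\eta(p/\mu_{\alpha j})=0\,.
\end{equation}
The first sum has endpoint $\bar u\mu_{aj}$, where $\bar u$ is the endpoint of $h$. The second has endpoint $u\mu_{bj}$, where $b\ne a$ is the heaviest species with $\tilde c_b\ne c_b$. (A sum that vanishes identically is assigned endpoint zero.) If $\bar u>\vth(m_a)$ or $u>\vth(m_b)$, the two endpoints must coincide in both targets. That would give $\lambda(m_a)=\lambda(m_b)$, which is false. Therefore $h=0$ above $\vth(m_a)$, and $\tilde c_\alpha=c_\alpha$ whenever $u>\vth(m_\alpha)$. As $\vth(m_\alpha)\ge\vth(m_a)$ for all $\alpha$, the models agree.

\paragraph{Isotopes.}
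For an isotope of inverse mass $y$, the minimal speed is $\sqrt{E_R/2}\,(x+y)/\sqrt y$. Isotopes add with weights that are positive except at isolated energies. In the variable $\sqrt{E_R/2}$, the term of mass $m_\alpha$ therefore has endpoint $\bar u_\alpha/\phi_j(x_\alpha)$, where $\phi_j(x)$ is the minimum of $(x+y)/\sqrt y$ over the isotopes of target $j$. For $x'>x$, the ratio $\phi_j(x')/\phi_j(x)$ lies between the extreme values of $(x'+y)/(x+y)$ over those isotopes. It thus exceeds one, and it decreases strictly with $j$ if the mass ranges do not overlap. These are the only properties of the endpoints used in the two proofs above.

\paragraph{Result~\ref{res:couplings}(a).}
Suppose that one species of mass $m_0$ reproduces the three spectra. If $m_0$ differs from both true masses, the constants $c_{\alpha j}$ do not affect the endpoints. Eq.~\eqref{eq:chain} with $n=3$ then gives $K\le2$, a contradiction.

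Otherwise label the species so that $m_0=m_1$. Choose a non-zero vector $\xi_j$ orthogonal to both $c_{0j}$ and $c_{1j}$. Evaluating the equality of the spectra at $p=\mu_{1j}v$ and summing with $\xi_j$ gives
\begin{equation}
\sum_j\xi_j\,c_{2j}\,\eta_2(v\mu_{1j}/\mu_{2j})=0\qquad\text{for }v>\max_{j:\,\xi_j\ne0}\pth_j/\mu_{1j}\,.
\end{equation}
The endpoints $u_2\mu_{2j}/\mu_{1j}$ are distinct by eq.~\eqref{eq:lambda}. Each exceeds $\pth_j/\mu_{1j}$ because species 2 is visible. The largest one with $\xi_j\ne0$ thus lies in the stated range and is not shared, a contradiction.

\paragraph{Result~\ref{res:couplings}(b).}
Let $a$ and $b$ be the heaviest and second heaviest species. Both are visible. As before, the endpoints force $m_0=m_a$. Just below them only species $a$ contributes, so $c_{0j}\eta_0=c_{aj}\eta_a$ there in both targets. Hence $k=c_{0j}/c_{aj}$ does not depend on $j$, and above threshold
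\begin{equation}
c_{aj}\,(\eta_a-k\eta_0)(p/\mu_{aj})+\sum_{\alpha\ne a}c_{\alpha j}\,\eta_\alpha(p/\mu_{\alpha j})=0\,.
\end{equation}
The two parts have endpoints of the form $\bar u\mu_{aj}$ and $u\mu_{bj}$, and the latter is above threshold. They would have to coincide in both targets, which eq.~\eqref{eq:lambda} forbids.

\section{Construction of degenerate models}\label{app:degenerate}

Let $X$ and $Y$ be diagonal $K\times K$ matrices with positive increasing entries $x_\beta$ and $y_j$, and let $\Delta(x)=\prod_{\beta<\beta'}(x_{\beta'}-x_\beta)$. We need an identity of the type obtained by Gross and Richards~\cite{GR}. For $s>0$,
\begin{equation}\label{eq:GR}
\det\big[(x_\beta+y_j)^{-s}\big]=\kappa(s)\,\Delta(x)\Delta(y)\int dU\,\det(X+UYU^\dagger)^{-(s+K-1)}\,,
\end{equation}
where $dU$ is the normalised Haar measure on $U(K)$, and $\kappa(s)>0$ depends only on $s$ and $K$.

We derive it here, dropping positive factors that depend only on $s$ and $K$. From $(x+y)^{-s}\propto\int_0^\infty t^{s-1}e^{-t(x+y)}dt$ and Andr\'eief's formula, the left-hand side is proportional to
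\begin{equation}
\int_{t_k>0}d^Kt\ \prod_kt_k^{s-1}\,\det[e^{-t_kx_\beta}]\,\det[e^{-t_ky_j}]\,.
\end{equation}
With $T={\rm diag}(t_k)$, the Harish-Chandra--Itzykson--Zuber formula~\cite{HCIZ} states that
\begin{equation}
\det[e^{-t_kx_\beta}]\propto(-1)^{K(K-1)/2}\,\Delta(t)\Delta(x)\int dU'\,e^{-{\rm tr}(TU'XU'^\dagger)}\,.
\end{equation}
Apply it to both determinants, writing the second unitary matrix as $U'U$. The signs cancel. The measure $\Delta(t)^2d^Kt\,dU'$ is proportional to the flat measure $dH$ on positive Hermitian matrices $H=U'^\dagger TU'$. We obtain
\begin{equation}
\Delta(x)\Delta(y)\int dU\int_{H>0}dH\,(\det H)^{s-1}e^{-{\rm tr}(H\Omega)}\,,\qquad\Omega=X+UYU^\dagger\,.
\end{equation}
The substitution $H\to\Omega^{-1/2}H\Omega^{-1/2}$, with Jacobian $(\det\Omega)^{-K}$, gives eq.~\eqref{eq:GR}.

Now take $K+1$ inverse masses $x_0<\dots<x_K$. Let $X_\alpha$ be the diagonal matrix with $x_\alpha$ omitted, $\Delta_\alpha>0$ its Vandermonde determinant, and $\mathcal D_\alpha(s)$ the corresponding left-hand side of eq.~\eqref{eq:GR}. With $P_\alpha(U)=\det(X_\alpha+UYU^\dagger)>0$ and constants $c,\omega>0$, define
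\begin{equation}
\eta_\alpha(v)=c\,\Delta_\alpha\int_{P_\alpha(U)<\omega/v}dU\ P_\alpha(U)^{1-K}\,.
\end{equation}
This is a positive superposition of streams with speeds $\omega/P_\alpha(U)$. These are bounded because $U(K)$ is compact, so $\eta_\alpha$ is an admissible halo function. By eq.~\eqref{eq:GR},
\begin{equation}
s\int_0^\infty dp\ p^{s-1}\sum_\alpha(-1)^\alpha\eta_\alpha\big(p(x_\alpha+y_j)\big)
=\frac{c\,\omega^s}{\kappa(s)\Delta(y)}\sum_\alpha(-1)^\alpha\frac{\mathcal D_\alpha(s)}{(x_\alpha+y_j)^s}\,.
\end{equation}
The last sum is the expansion of a $(K+1)\times(K+1)$ determinant in which the column of target $j$ appears twice. It therefore vanishes. The alternating sum of spectra is bounded, right-continuous and of bounded support, and all its moments vanish, so it is identically zero. The species with even $\alpha$ and those with odd $\alpha$ thus give the same spectrum in every target. The speed scale is set by $\omega$. This proves Result~\ref{res:number}(b).

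\section{Derivation of the sum rule}\label{app:sumrule}

Since $D$ is linear in the $\nu_\alpha$, it is enough to consider one stream of unit weight, with inverse mass $x_\alpha$ and speed $u$. Define the linear function
\begin{equation}
z(\mu)=\frac{1+(x_\alpha-x_0)\mu}{u}\,,\qquad z_j\equiv z(\mu_j)=\frac{\mu_j}{\mu_{\alpha j}\,u}>0\,.
\end{equation}
Then $S_j(\mu_jv)$ equals one for $1/v>z_j$ and zero otherwise. Integrating eq.~\eqref{eq:D} over $1/v$ gives
\begin{equation}
W_j=\varphi(\mu_j)\,,\qquad\varphi(\mu)=\big(1/v_0-z(\mu)\big)_+^2\,.
\end{equation}
Thus $D$ is the second divided difference of $\varphi$ at $\mu_1,\mu_2,\mu_3$. Because $\varphi'$ is absolutely continuous, the Hermite--Genocchi formula~\cite{deBoor} applies. It states that this difference is $\frac12\langle\varphi''(\sum_j\theta_j\mu_j)\rangle$, with $\theta$ uniform on the triangle $\theta_j\ge0$, $\sum_j\theta_j=1$. Hence
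\begin{equation}\label{eq:exact}
D=\frac{(x_\alpha-x_0)^2}{u^2}\ {\rm Prob}\Big(v_0\sum_j\theta_jz_j<1\Big)\,.
\end{equation}
This is never negative, and it vanishes for $m_\alpha=m_0$.

It remains to bound the probability uniformly in $m_0$ when $u>\vth(m_\alpha)$. Let $k$ be a target with $v_0=\pth_k/\mu_k$. Then $v_0z_k=\pth_k/(\mu_{\alpha k}u)\le\vth(m_\alpha)/u$. By eq.~\eqref{eq:lambda}, both $\mu_j/\mu_k$ and $\mu_{\alpha j}/\mu_{\alpha k}$ lie between $1$ and $M_j/M_k$. Their quotient $z_j/z_k$ is therefore at most $M_1/M_3$, and
\begin{equation}
v_0\sum_j\theta_jz_j\le\frac{\vth(m_\alpha)}{u}\Big[1+\Big(\frac{M_1}{M_3}-1\Big)(1-\theta_k)\Big]\,.
\end{equation}
On the triangle, ${\rm Prob}(1-\theta_k<\zeta)=\zeta^2$ for $0\le\zeta\le1$. The probability in eq.~\eqref{eq:exact} is thus at least the squared bracket in eq.~\eqref{eq:I}. Integrating over the streams and summing over the species proves Result~\ref{res:sumrule}.

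\section{Bounds on the exposure}\label{app:exposure}

All integrals over $p$ in this appendix run over the analysed ranges.

\paragraph{Result~\ref{res:exposure}(a).}
We need to control $\hat Q(m_0)$ for all trial masses at once. Choose a constant $B$ with
\begin{equation}\label{eq:B}
B\ge\sum_j\frac{2|\gamma_j|}{\pth_j}\Big[\int\frac{n_j\,dp}{p^4a_j^2}\Big]^{1/2}\,,\qquad B\ge2\sup_{j,p}\frac{\bar w_j}{a_j}\,,
\end{equation}
and set $t=1/B$. This needs only an upper estimate of the rates, and a wrong estimate does not affect the size of the test. The first condition implies $V\le B^2$.

Let $Y_j(z)$ be the sum of $1/(p^2a_j)$ over the events with $p>1/z$, minus its mean. Its variance is at most the integral in eq.~\eqref{eq:B}. Inserting $(\zeta-1/p)_+=\int_0^\zeta\Theta(z-1/p)\,dz$ in eq.~\eqref{eq:w}, with $\Theta$ the step function, we find
\begin{equation}
\sup_{m_0}|\hat Q-Q|\le\Xi\equiv\sum_j2|\gamma_j|\int_0^{1/\pth_j}|Y_j(z)|\,dz\,,\qquad\langle\Xi\rangle\le B\,.
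\end{equation}
Let $\hat V$ be the sum of $(\bar w_j/a_j)^2$ over all events, so that $\langle\hat V\rangle=V$. Since $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$,
\begin{equation}
\inf_{m_0}\ln\Lambda\ge t\,\Gamma-(t\,\Xi+t^2\hat V)\,,\qquad\langle t\,\Xi+t^2\hat V\rangle\le2\,.
\end{equation}
By Markov's inequality, the test rejects with probability at least $1-\epsilon'$ whenever
\begin{equation}
\Gamma/B\ \ge\ \ln(1/\epsilon)+2/\epsilon'\,.
\end{equation}
The two lower bounds in eq.~\eqref{eq:B} scale as $\mathcal E^{-1/2}$ and $\mathcal E^{-1}$, and they stay bounded as $\delta\to0$. By eq.~\eqref{eq:main}, $\Gamma/\delta^2$ tends to a positive constant. An exposure of order $\delta^{-4}$ is therefore sufficient.

\paragraph{Result~\ref{res:exposure}(b).}
Write $\eta_\alpha=c_\alpha\eta$ with $c_1+c_2=1$. In the SHM, $-\eta'(v)$ is proportional to $e^{-z_-^2}-e^{-z_+^2}$, so $\eta'$ has a finite Lipschitz constant $\ell$. Compare the two species with a single one that has the same $\eta$ and inverse mass $\bar x=c_1x_1+c_2x_2$. The terms linear in $x_\alpha-\bar x$ cancel, leaving
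\begin{equation}
|S_j-S_j^{(0)}|\le\tfrac12\,\ell\,c_1c_2\,\delta^2p^2\,.
\end{equation}
Using $\ln z\le z-1$ and $n_j^{(0)}\ge b_j$, the Kullback--Leibler divergence between the two sets of Poisson processes obeys
\begin{equation}
\sum_j\int\Big[n_j\ln\frac{n_j}{n_j^{(0)}}-n_j+n_j^{(0)}\Big]dp
\le\sum_j\int\frac{(n_j-n_j^{(0)})^2}{n_j^{(0)}}\,dp
\le\frac{(\ell c_1c_2)^2\delta^4}{4}\sum_j\int\frac{a_j^2p^4}{b_j}\,dp\,.
\end{equation}
The right-hand side is proportional to $\mathcal E\delta^4$. The divergence cannot grow when the data are reduced to the outcome of a test. For size $\epsilon$ and power at least $1/2$, that outcome has divergence at least $\frac12\ln(1/4\epsilon)$. Hence $\mathcal E\delta^4$ is bounded from below by a positive constant.

\end{document}
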